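\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\code}{code}
\newcommand{\LL}{\mathsf{L}}

\title{Alternating link equivalence in linear time and in logarithmic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haider and Tsvietkova showed that one can decide in polynomial time whether two alternating diagrams represent the same link. We determine the complexity of this problem: it can be solved in linear time, and it is complete for deterministic logarithmic space. The linear algorithm produces a canonical diagram of the link. Both results hold for all alternating diagrams, including split, composite and non-reduced ones, and the components may be oriented or colored. We also prove that two reduced alternating diagrams of a prime non-split link with $n\geq 9$ crossings are related by at most $n-7$ flypes, and that this is sharp for every such $n$.
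\end{abstract}

\maketitle

\section{Introduction}

Two links in $S^3$ are \textit{equivalent} if an orientation-preserving homeomorphism of $S^3$ takes one to the other, that is, if they are ambient isotopic. We study the cost of recognizing this relation in the following setting.

\vspace{0.08in}
\textsc{alternating link equivalence.} \textit{Decide whether the links presented by two given alternating diagrams are equivalent.}
\vspace{0.08in}

The topological background is due to Menasco \cite{Men}, who showed that splittings and connected sums are visible in an alternating diagram, and to Menasco and Thistlethwaite \cite{MT}, who proved the Tait flyping conjecture. A link can have exponentially many reduced alternating diagrams, so these theorems alone do not give an efficient algorithm. The way flypes are organized in a diagram was described by Sundberg and Thistlethwaite \cite{ST}, Lackenby \cite{Lac}, and Quach Hongler and Weber \cite{QW}. For tabulation, Rankin, Flint and Schermann \cite{RFS} encoded all diagrams of a prime alternating knot in one canonical array. Kharlampovich and Vdovina \cite{KV} obtained low time and space bounds for a special family of alternating knots.

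Haider and Tsvietkova \cite{HaTs} proved that \textsc{alternating link equivalence} is in P. Their algorithm finds the characteristic squares of a diagram by examining $O(n^8)$ pairs of curves, and then compares tangles inductively. They also bounded the number of flypes between two diagrams by $2n^2$. In this paper we obtain optimal forms of these results.
\begin{enumerate}
\item From any alternating diagram $D$ of size $n$, one can compute in time $O(n)$ a reduced alternating diagram $C(D)$ of the same link, which depends only on the equivalence class of the link. Hence the problem is solvable in linear time (Theorem \ref{time}).
\item The problem lies in the class $\LL$ of problems solvable in deterministic logarithmic space. It is $\LL$-hard even for prime knots (Theorem \ref{space}).
\item For $n\geq 9$, the largest number of flypes needed between two reduced alternating diagrams of a prime non-split $n$-crossing link is exactly $n-7$ (Theorem \ref{bound}).
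\end{enumerate}
The algorithms in (1) and (2) are different. Both can respect orientations and colors of components. In particular, amphichirality and invertibility can be decided from an alternating diagram within the same bounds.

Like \cite{HaTs}, we start from the canonical tangle decomposition of a prime diagram. We erase the crossings that flypes can move, remembering how many there were and how the strands ran through them. What remains is a finite set with four involutions, which a flype does not change at all. This turns equivalence of prime links into an isomorphism problem.

Composite links require more than the passage to prime factors outlined in \cite[Remark 8]{HaTs}, because the list of factors does not determine the link. For instance, a chain of four circles and a circle with three meridians are both sums of three Hopf links. One has to know which components are summed, with which orientations, and how the symmetries of each factor permute them. This is the main difficulty in logarithmic space. We overcome it by showing that the relevant symmetry groups have cyclic subgroups of bounded index, and then applying the Chinese remainder theorem.

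As in \cite{HaTs}, the input diagrams must themselves be alternating. We prove nothing about alternating links presented by other diagrams.

Section \ref{pre} sets up the encoding of diagrams and states the results we use. Section \ref{flypes} introduces the invariant and proves the bound on flypes. Section \ref{algorithm} treats connected sums and gives the algorithm. Section \ref{complexity} establishes the time and space bounds.

\section{Preliminaries: alternating diagrams, maps, and their decompositions}\label{pre}

\subsection{Input and markings.}
Diagrams lie in $S^2$. A diagram is given as a list of crossings, in arbitrary order, and a list of crossing-free circles. Each crossing comes with its four half-edges in cyclic order, with the overpass indicated, and each half-edge points to the other half of its edge. The \textit{size} $n$ is the number of crossings plus the number of crossing-free circles. Time is measured on a random access machine with words of $O(\log n)$ bits. All algorithms are deterministic.

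Let $\Omega(D)$ be the set of oriented components of the link of $D$. It has two elements $\omega,\bar\omega$ for each component. A \textit{marking} is a function $\mu\colon\Omega(D)\to\{1,\dots,2n\}$, and an equivalence of marked links must preserve it. The constant marking gives the problem in the introduction. Other markings give its oriented, ordered and colored versions.

\subsection{Systems and maps.}
A \textit{system} is a finite set of labelled \textit{flags}, with a fixed list of involutions that together act transitively. Isomorphisms preserve labels and commute with the involutions, so an isomorphism is determined by the image of one flag.

For a flag $x$ of a system $Y$, number the flags by breadth-first search from $x$, trying the involutions in their given order. Then list, for each flag, its label and the numbers of its images. The resulting string $\code(Y,x)$ is computed in linear time. Two codes are equal exactly when the rooted systems are isomorphic. A \textit{base flag rule} chooses a flag $r(Y)$ in each system of some class, so that $Y\cong Y'$ implies $(Y,r(Y))\cong(Y',r(Y'))$. Then $\code(Y,r(Y))$ is a canonical form of $Y$.

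A \textit{map} is a connected graph with at least one edge embedded in $S^2$. Loops and multiple edges are allowed. We view a map as the system whose flags are the triangles of its barycentric subdivision. The involutions $\alpha,\beta,\gamma$ move to an adjacent triangle, changing respectively its vertex corner, its face corner and its edge corner. Isomorphisms correspond to homeomorphisms of $S^2$, which may reverse orientation. Put $\delta=\alpha\beta=\beta\alpha$ and $V=\{1,\alpha,\beta,\delta\}$. The group $V$ acts freely, and its orbits are the edges.

\subsection{Diagrams and flypes.}
Let $D$ be a connected alternating diagram with a crossing. At each crossing, shade the two corners swept by the overpass as it turns counterclockwise to the underpass. This gives a checkerboard shading. The \textit{Tait map} of $D$ has a vertex in each shaded region and an edge through each crossing. Every map arises in this way.

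The flags of the Tait map correspond to the half-edges of $D$. Under this correspondence, $\gamma$ exchanges the halves of an edge of $D$, and $\delta$ exchanges opposite half-edges at a crossing. Orienting a half-edge $x$ away from its crossing defines $\omega(x)\in\Omega(D)$.

To \textit{turn over} a diagram or a tangle is to rotate it by $180$ degrees about an axis in the projection plane. This respects the shading rule, and so does not change the system of flags. Every isomorphism of Tait maps is therefore realized by an isotopy of $S^2$, possibly combined with turning over. In particular it is realized by an equivalence of links.

A \textit{prime diagram} will mean a connected reduced alternating diagram with at least two crossings, such that no circle meeting it in two points has crossings on both sides. Equivalently, its Tait map is a single block with at least two edges. A \textit{prime link} is non-split and is not the unknot.

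Suppose a diagram is a closed necklace of a crossing $c$ and two four-ended tangles $T$ and $U$, each joined to the next by two strands. A \textit{flype} fixes $U$ and turns $T$ over, so that $c$ disappears and a crossing appears at the other end of $T$. Turning $U$ instead of $T$ gives the same result with the whole diagram turned over. Turning over the whole diagram is itself a flype, in which $U$ has no crossings.

\begin{thm}[\cite{Men}; {\cite[Main Theorem]{MT}}]\label{known}
A connected alternating diagram represents a non-split link, and a prime diagram represents a prime link. Every equivalence between the links of two prime diagrams is isotopic, through homeomorphisms of pairs, to a composition of flypes and homeomorphisms induced by isotopies of $S^2$.
\end{thm}

\subsection{Trees of maps.}\label{trees}
Take two loopless $2$-connected maps with at least three edges each. Choose an edge in each, and a $V$-equivariant bijection $\tau$ between the flags of these edges. To \textit{glue} the maps, delete these eight flags, and pair $\gamma x$ with $\gamma\tau x$ for each deleted flag $x$. On graphs this is a $2$-sum. On diagrams it removes a disc around one crossing from each and joins the remaining tangles, turning one over if necessary.

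A \textit{tree of maps} has such a map, called a \textit{piece}, at each node, and such a gluing at each tree edge. No edge of a piece is used twice. The edges used for gluing, and their flags, are \textit{virtual}. The other edges are the crossings of the resulting diagram. We regard $\tau$ as an involution on all flags, fixing those that are not virtual. A \textit{bond} is a graph consisting of parallel edges between two vertices.

\begin{thm}\label{tutte}
A loopless $2$-connected map with at least three edges is obtained from a unique tree of maps in which every piece is a cycle, a bond or a simple $3$-connected graph, and no two cycles and no two bonds are adjacent. This \emph{canonical tree} has linear total size. It can be computed in linear time, and also in logarithmic space.
\end{thm}

For graphs this is Tutte's decomposition \cite{Tut}. Its compatibility with embeddings is in \cite{DT}, the time bound in \cite{HT3,GM}, and the space bound in \cite[Theorem 3.1]{DLNTW}; for the last, first subdivide the edges to make the graph simple.

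The flags are recovered from the graph decomposition as follows. A tree edge divides the crossings into two sets, and its virtual flags on either side correspond to the four edges of $D$ joining these sets. Two of them are exchanged by $\beta$ if they border the same shaded region, and by $\alpha$ if they border the same unshaded region. The involutions $\gamma$ and $\tau$ follow the edges of $D$. This description can be evaluated in logarithmic space. It can also be evaluated in linear time, by splitting off one leaf at a time and scanning only that leaf to find the four edges.

For a prime diagram with two crossings, we let the canonical tree have a single piece.

\section{A complete invariant and a sharp bound on the number of flypes}\label{flypes}

\subsection{The invariant.}
Let $\mathcal T$ be a tree of maps whose pieces are cycles, bonds or simple $3$-connected graphs. A piece is a \textit{ring} if it is a cycle or a bond and has a virtual edge. All other pieces are \textit{rigid}. In the diagram, a ring is a necklace of crossings and tangles; compare the flyping circuits of \cite{ST} and the product regions of \cite{Lac,HaTs}. The non-virtual edges of a ring are its \textit{free crossings}, and their number is its \textit{weight}.

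Define a system $X(\mathcal T)$ as follows. Its flags are those of all pieces, except the flags of free crossings. Its involutions are $\alpha,\beta,\tau$ and $\gamma^*$, where
\[
\gamma^*x=(\gamma\delta)^j\gamma x
\]
for the least $j\ge0$ such that this flag is not at a free crossing. Thus $\gamma^*$ follows a strand straight through the free crossings. Label each flag by the kind of its piece (rigid, cycle ring or bond ring) and, for a ring, by its weight.

For a prime diagram $D$, let $X(D)$ be the system of its canonical tree. A virtual flag $x$ also defines $\omega(x)\in\Omega(D)$, by orienting its strand from the virtual edge into the piece. The function $\omega\colon X(D)\to\Omega(D)$ is onto, since a strand through a free crossing continues to a virtual edge. We say that an isomorphism $f\colon X(D)\to X(D')$ \textit{induces} a bijection $\varphi\colon\Omega(D)\to\Omega(D')$ if $\omega(fx)=\varphi(\omega(x))$ for all $x$. The pieces of $X(D)$ are the orbits of $\langle\alpha,\beta,\gamma^*\rangle$, so $X(D)$ determines the underlying tree.

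Put $(\rho,\sigma)=(\alpha,\beta)$ in a bond and $(\rho,\sigma)=(\beta,\alpha)$ in a cycle. Then $\rho$ exchanges the two strands of the necklace, and commutes with $\gamma$ and $\gamma^*$. The $k$ virtual edges of a ring divide it into $k$ \textit{gaps}. In $X(\mathcal T)$ these are the orbits of $\langle\rho,\gamma^*\rangle$. Write $w(g)$ for the number of free crossings in the gap $g$. The system records only the sum of these numbers over each ring.

\begin{lemma}\label{flype}
Let $D$ be a prime diagram.
\begin{enumerate}
\item A flype from $D$ to $D'$ gives an isomorphism $X(D)\to X(D')$ that induces the same bijection of oriented components as the flype. It either preserves all numbers $w(g)$, or transfers one unit between two gaps of one ring.
\item Every transfer of one unit from a gap with $w(g)>0$ to another gap of the same ring is realized by a flype.
\end{enumerate}
\end{lemma}

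\begin{proof}
(1) Let $c,T,U$ be as in the definition of a flype. Suppose that $T$ has at most one crossing, or that the Tait map is a cycle or a bond. Then $c\cup T$ is a twist of two strands. The flype replaces it by the same twist and fixes $U$, and every component meets $U$. So the flype acts on $\Omega(D)$ as an isomorphism of Tait maps does, and the claim follows. If $U$ has at most one crossing, exchange the roles of $T$ and $U$, which only turns the result over.

In the remaining case, the boundaries of $T$ and $U$ give two $2$-separations of the Tait map. They express it as a gluing of $2$-connected maps $G_T$ and $G_U$ to a ring $R$ with three edges, whose only free crossing is $c$. Replace $G_T$ and $G_U$ by their canonical trees, and call the resulting tree of maps $\mathcal T$. Construct $\mathcal T'$ from $D'$ in the same way.

Turning over does not change flags, so the flype identifies the pieces on the $T$ side, as well as those on the $U$ side. The ring $R$ keeps its kind and weight. In $R$, the involution $\gamma^*$ records which end of $T$ is joined by a strand to which end of $U$, and the flype preserves this. Hence $X(\mathcal T)\cong X(\mathcal T')$, compatibly with $\omega$. The only change in the numbers $w(g)$ is that $c$ moves to the other gap of $R$.

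We reach the canonical trees by repeatedly gluing two adjacent rings of the same kind. The result of such a gluing is again a ring, because the whole map is not a cycle or a bond. Its effect on $X$ is to delete eight flags, to extend $\gamma^*$ by following $\tau$ and $\gamma^*$ through them, and to add the two weights. This operation depends only on $X$, and each new gap is a concatenation of old gaps. This proves (1).

(2) Choose a crossing $c$ in the first gap, and let $T$ be the part of the necklace between $c$ and the second gap. The flype turns over the crossings and tangles in $T$, and moves $c$ to the second gap. The result is a tree with the same pieces and the same strands between virtual flags. No other number $w(g)$ changes.
\end{proof}

\begin{thm}\label{prime}
Let $D,D'$ be prime diagrams. Every isomorphism $X(D)\to X(D')$ induces a bijection $\Omega(D)\to\Omega(D')$. The bijections obtained in this way are exactly those induced by equivalences of the links.
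\end{thm}

\begin{proof}
An equivalence gives a suitable isomorphism by Theorem \ref{known} and Lemma \ref{flype}(1).

Conversely, let $f$ be an isomorphism. Corresponding rings have equal weights, so by Lemma \ref{flype}(2) we may flype $D$ until $w(g)=w(fg)$ for all gaps $g$. Each flag of a free crossing lies on exactly one strand
\[
x,\ \gamma x,\ \delta\gamma x,\ \gamma\delta\gamma x,\ \dots,\ \gamma^*x
\]
between virtual flags. The strand from $fx$ to $\gamma^*fx$ now has the same length, so we can extend $f$ along these strands. The extension commutes with $\gamma$ and $\delta$. It also commutes with $\rho$, because $\rho$ commutes with $\gamma$ and $\delta$. Since $\rho$ and $\delta$ generate $V$, we have an isomorphism of trees of maps. It gives an isomorphism of Tait maps, and hence the required equivalence.
\end{proof}

We will need the symmetries of a ring.

\begin{lemma}\label{ring}
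Let $Y$ be a ring of $X(D)$ with $k$ virtual edges, regarded as a system with involutions $\alpha,\beta,\gamma^*$. Then its automorphism group is simply transitive on its $4k$ flags. The permutation $\pi=\gamma^*\sigma$ satisfies $\pi^{2k}=1$ and has at most four cycles, each of which visits every virtual edge.
\end{lemma}

\begin{proof}
The $2k$ orbits of $\rho$ form a cycle whose steps are alternately $\sigma$ and $\gamma^*$. So $\pi$ advances by one virtual edge, and $\pi^kx\in\{x,\rho x\}$ for every $x$. This gives the assertions about $\pi$. The fixed set of $\pi^k$ is invariant under $\rho,\sigma,\gamma^*$, so $\pi^k\in\{1,\rho\}$. The transitive group $\langle\rho,\sigma,\gamma^*\rangle$ thus has at most $4k$ elements, and acts simply transitively. The same is then true of its centralizer.
\end{proof}

\subsection{Counting flypes.}

\begin{thm}\label{bound}
Let $n\geq9$. Two prime diagrams of the same link with $n$ crossings are related, up to isotopy of $S^2$, by at most $n-7$ flypes. For every $n\ge9$, some pair requires $n-7$ flypes.
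\end{thm}

\begin{proof}
Define the \textit{cost} of an isomorphism $f\colon X(D)\to X(D')$ to be $\sum_g\max\{0,w(g)-w(fg)\}$. By the proof of Theorem \ref{prime}, this many flypes take $D$ to $D'$, possibly turned over. We can correct for turning over by exchanging $T$ and $U$ in the last flype, or by one flype if the cost is zero. So it suffices to find $f$ of cost at most $n-7$. We may assume there are at least two pieces.

Every cost is at most the total weight $W$ of the rings that are not leaves of the tree. Each leaf contains at least two crossings. A rigid piece has at least six edges, at least one of them virtual, and each virtual edge leads to a different leaf. Therefore $W\leq n-7$, unless all pieces are rings and either there are two leaves, or there are three leaves, each of weight two.

We make two observations. First, a ring of weight $w$ with two gaps contributes $|a-b|$ or $|a+b-w|$ to the cost, according to how its gaps are matched, where $0\le a,b\le w$. These two numbers have sum at most $w$.

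Second, consider a ring with at most two virtual edges. By Lemma \ref{ring}, four of its automorphisms preserve each virtual edge, and on each virtual edge they act as the four elements of $V$. So the action of any $v\in V$ on a virtual edge extends uniquely along a path of such rings. In a ring with two gaps, the automorphism acting as $v$ on a virtual edge exchanges the gaps exactly when $v\notin\{1,\rho\}$.

\textit{Two leaves.} The tree is a path. We obtain four automorphisms of $X(D)$, and the gaps of each non-leaf ring are exchanged by exactly two of them. Compose $f$ with these four and average. Some isomorphism has cost at most $\lfloor W/2\rfloor\leq\lfloor (n-4)/2\rfloor\leq n-7$.

\textit{Three leaves of weight two.} Here $W=n-6$, so we must save one flype. Let $R$ be the ring with three virtual edges. Its automorphism $\rho$ extends to an automorphism $h$ of $X(D)$. Suppose a neighbor $R'$ of $R$ is not a leaf. Then $R'$ has positive weight, and $h$ exchanges its gaps because $R$ and $R'$ are of different kinds. By the first observation, $f$ or $fh$ has cost less than $W$. Otherwise the three neighbors of $R$ are isomorphic leaves, and by Lemma \ref{ring} every automorphism of $R$ extends to $X(D)$. We may then choose $f$ to match a gap with $w(g)>0$ to a gap with $w(fg)>0$. Again the cost is less than $W$.

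For sharpness, take the pretzel diagrams $P(2,1,\dots,1,2,3)$ and $P(2,2,1,\dots,1,3)$, each with $n-7$ entries equal to $1$. They are related by flypes. The tree consists of a central ring and three leaves, of weights $2,2,3$. The gap between the two leaves of weight $2$ contains $n-7$ crossings in the first diagram and none in the second. By Lemma \ref{flype}(1), a flype changes this number by at most one.
\end{proof}

\section{Algorithm for \textsc{alternating link equivalence}}\label{algorithm}

\subsection{Basis for the algorithm.}
We need the unique factorization theorem of Hashizume \cite{Has} in a form that keeps track of oriented components. We include the classical cut-and-paste proof to check that it gives this form.

Let $L$ be a non-split link. Let $\mathcal S$ be a finite family of disjoint spheres, each meeting $L$ transversely in two points. Cut along $\mathcal S$, and cap off with balls containing unknotted arcs. Call the resulting links \textit{parts}. Each part $P$ comes with an injection $\Omega(P)\to\Omega(L)$. Call $\mathcal S$ \textit{complete} if every part is prime or an unknot.

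\begin{lemma}\label{unique}
Any two complete families have the same prime parts, with multiplicity, up to equivalences that commute with the injections into $\Omega(L)$.
\end{lemma}

\begin{proof}
Adding a disjoint sphere to a complete family divides one part into a copy of itself and an unknot. So two disjoint complete families have the same prime parts as their union.

In general, make $\mathcal S$ and $\mathcal S'$ transverse, with their intersection disjoint from $L$, and induct on the number of intersection circles. A sphere of $\mathcal S'$ that meets $\mathcal S$ contains two innermost discs. One of them, $\Delta$, meets $L$ at most once. Its boundary lies on some $S\in\mathcal S$. Surgery on $S$ along $\Delta$, followed by a small push, gives spheres $S_1,S_2$ disjoint from $\mathcal S$.

If $\Delta$ meets $L$, then by parity each $S_i$ meets $L$ twice, and we add both to $\mathcal S$. Otherwise one of them, say $S_1$, misses $L$. As $L$ is non-split, the ball it bounds away from $S$ also misses $L$, and we add only $S_2$.

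The part between $S$ and the added spheres is an unknot. Indeed, on one side of $S$ it is a cap. On the other side, $\Delta$ divides it into two balls, each of which contains an unknotted arc or is empty. So we may delete $S$. The new family is complete, has the same prime parts as $\mathcal S$, and meets $\mathcal S'$ in fewer circles.
\end{proof}

Now let $D$ be any marked alternating diagram, and consider the blocks of the Tait maps of its connected subdiagrams. Blocks with one edge are nugatory crossings. The other blocks, with their induced embeddings, define prime diagrams, which we call the \textit{factors} of $D$.

A map with more than one block can be divided by a circle that meets it in a single vertex, and such a circle meets the diagram twice. Repeating this, and using Theorem \ref{known}, we see that the factors of a connected diagram are the prime parts of a complete family. The half-edges of a factor $P$ are half-edges of $D$, and this gives the injection $\Omega(P)\to\Omega(D)$.

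Let $\Phi(D)$ be the graph with a node for each factor and a node for each link component, in which a factor is joined to the components that run through it. A connected sum identifies one component of each summand. So $\Phi(D)$ is a forest, with one tree for each connected subdiagram. Root each tree at its center. If the center is an edge, take the end that is a component.

A \textit{state} of a component is one of its two orientations. A state of a non-root factor $P$ is a pair $(P,\omega)$, where $\omega$ is an orientation of its parent. A root factor has a single state. Define the \textit{type} of a state from the leaves upward.
\begin{itemize}
\item The type of an orientation $\omega$ of a component $K$ consists of $\mu(\omega)$, $\mu(\bar\omega)$, and the multiset of types of $(P,\omega)$ over the children $P$ of $K$.
\item The type of $(P,\omega)$ is the isomorphism class of $X(P)$ with an additional label on each flag $x$. This label is $+$ if $\omega(x)=\omega$, is $-$ if $\omega(x)=\bar\omega$, and is the type of $\omega(x)$ otherwise. For a root factor only the last case occurs.
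\end{itemize}

\begin{proposition}\label{sum}
Let $D,D'$ be marked alternating diagrams.
\begin{enumerate}
\item If their links are equivalent, there is an isomorphism of rooted forests $\Phi(D)\to\Phi(D')$, with a type-preserving bijection between the states of corresponding nodes.
\item If the trees of $\Phi(D)$ and $\Phi(D')$ can be paired so that paired roots have states of the same type, then the links are equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) An equivalence gives a bijection $\varphi\colon\Omega(D)\to\Omega(D')$. It matches the maximal non-split parts of the two split unions, which are the connected subdiagrams by Theorem \ref{known}. By Lemma \ref{unique}, the factors can be matched by equivalences that induce the restrictions of $\varphi$. This gives an isomorphism of forests, which preserves centers. By Theorem \ref{prime} the restrictions of $\varphi$ are induced by isomorphisms $X(P)\to X(P')$. Types are therefore preserved, by induction from the leaves.

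(2) Connected sum along specified oriented components is well defined and independent of the order of summation, since a summand can be shrunk and slid along its component. For a node $u$, let $L_u$ be the sum of the factors in the subtree at $u$, or the unknot if there are none. We claim that states of $u,u'$ of the same type give an equivalence $L_u\to L_{u'}$ that matches the distinguished orientations and preserves the marks of the component nodes in the subtrees.

For a component with orientation $\omega$, the link $L_u$ is the sum along $\omega$ of the links of its children, and induction applies. For a factor, Theorem \ref{prime} gives an equivalence of the two factors that matches the distinguished orientations, and takes each orientation of a child to one of the same type. The link $L_u$ is obtained from the factor by summing $L_K$ along each child $K$, so induction applies again. The claim for the roots proves (2).
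\end{proof}

\subsection{Algorithm and its justification.}
The \textit{rank} of an item in a list is its position among the distinct items, in lexicographic order. The algorithm uses a base flag rule for the systems $X(P)$ with additional labels. Any rule gives a correct algorithm, and Proposition \ref{base} will supply a fast one.

\begin{alg}\label{alg}
\

\textit{Input:} a marked alternating diagram $D$.

\textit{Output:} a marked reduced alternating diagram $C(D)$.

\smallskip
\textit{Step 1.} Compute the factors, the rooted forest $\Phi(D)$, and $X(P)$ for each factor $P$.

\smallskip
\textit{Step 2.} Process the depths of $\Phi(D)$ from largest to smallest. At each depth, assign a string to each state as follows, and then rank all strings at that depth.

For an orientation $\omega$ of a component, write $\mu(\omega)$, $\mu(\bar\omega)$ and the sorted ranks of the states $(P,\omega)$ of its children. For a state of a factor $P$, label $X(P)$ as in the definition of type, with ranks in place of types, and write its code from the base flag. An initial symbol distinguishes these two kinds of strings.

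\smallskip
\textit{Step 3.} Keep only the sorted list of distinct strings at each depth, and the sorted list containing, for each tree, the least rank of a state of its root.

\smallskip
\textit{Step 4.} Expand each root rank recursively as follows, and output the split union of the results.

To expand the string of a component, expand the listed factor states in order. Sum the results along their orientations labelled $+$, and mark that component as recorded. If the list is empty, use a crossing-free circle.

To expand the string of a factor, read the system from its code. Insert all free crossings of each ring into the gap containing its first flag, and glue the pieces. For each component of the resulting diagram that is not labelled $\pm$, take its first flag $x$ in the code, expand the rank written at $x$, and sum the result along $\omega(x)$.
\end{alg}

The operations in Step 4 are carried out on flags. To insert $w>0$ crossings in the gap of $x$, add free $V$-orbits $Vy_1,\dots,Vy_w$, put
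\[
\gamma x=y_1,\qquad \gamma\delta y_i=y_{i+1},\qquad \gamma\delta y_w=\gamma^*x,
\]
and extend $\gamma$ to an involution commuting with $\rho$. To sum two diagrams along $\omega(x)$ and $\omega(y)$, replace the $\gamma$-pairs $\{x,\gamma x\}$ and $\{y,\gamma y\}$ by $\{x,\gamma y\}$ and $\{y,\gamma x\}$. This is a one-point union of Tait maps, so the result is again reduced and alternating. For this purpose we keep one flag on each oriented component. Finally, a map becomes a diagram when we declare its first flag to lie on an overpass.

\begin{thm}\label{works}
The diagram $C(D)$ represents the same marked link as $D$. Two marked alternating diagrams $D,D'$ represent equivalent links if and only if $C(D)=C(D')$.
\end{thm}

\begin{proof}
By induction, two states at the same depth get the same rank exactly when they have the same type. By Lemma \ref{flype}(2), the prime diagram rebuilt from the code of a factor $P$ differs from $P$ by flypes, and has the same labelled system. The induction in Proposition \ref{sum}(2) now shows that expanding the rank of a state of $u$ gives $L_u$, with its marks and distinguished orientation. This proves the first assertion.

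If $D$ and $D'$ are equivalent, Proposition \ref{sum}(1) and induction on decreasing depth show that corresponding states get identical strings and ranks. So the data kept in Step 3 are identical, and Step 4 uses nothing else. The converse follows from the first assertion.
\end{proof}

\section{Algorithmic complexity}\label{complexity}

\subsection{Linear time.}
Strings of total length $O(N)$, with integer entries of size $O(N)$, can be ranked in time $O(N)$ \cite[Section 3.2]{AHU}. In the next two results, the labels of a system with $N$ flags are such integers, or tuples of them of bounded length.

\begin{rem}\label{transfer}
Suppose that from a system $Y$ we construct a system $Z$ and a function $p\colon Z\to Y$, in a way that commutes with isomorphisms of $Y$. Suppose also that for each automorphism $h$ of $Z$ there is an automorphism $\hat h$ of $Y$ with $\hat hp=ph$. Then a base flag rule for $Z$ gives the base flag rule $p(r(Z))$ for $Y$. Indeed, an isomorphism $f\colon Y_1\to Y_2$ gives $f'\colon Z_1\to Z_2$, some $f'h$ matches the base flags, and then $f\hat h$ matches their images.
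\end{rem}

Isomorphisms and automorphisms of spherical maps can be found in linear time \cite{HW,KMNZ}. We need a canonical form in the presence of labels, so we give a short direct proof. Its first case follows an idea of Hopcroft and Tarjan \cite{HTiso}.

\begin{lemma}\label{maps}
Labelled maps have a base flag rule computable in linear time.
\end{lemma}

\begin{proof}
Let $M$ have $N$ flags. Let $\Gamma$ be the plane graph dual to its barycentric subdivision. The vertices of $\Gamma$ are the flags, its edges are given by $\alpha,\beta,\gamma$, and its faces are bounded by the cycles that use two of these involutions.

Let $c_0(x)$ be the rank of the tuple consisting of the label of $x$ and the sizes of its orbits under $\langle\alpha,\gamma\rangle$ and $\langle\beta,\gamma\rangle$. For $0\le i<24$, let $c_{i+1}(x)$ be the rank of
\[
\bigl(c_i(x),\,c_i(\alpha x),\,c_i(\beta x),\,c_i(\gamma x)\bigr).
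\]

\textit{Case 1: some $c_i$ and $c_{i+1}$ define the same partition.} Let $c_i(x)=c_i(y)$. Then $c_i(ax)=c_i(ay)$ for every word $a$ in the involutions. The group $\pi_1(\Gamma,x)$ is generated by loops that go to a face, run around it, and return along the same path. Since $c_i$ determines the lengths of the faces at a flag, the words of these loops also give loops at $y$. Hence $ax\mapsto ay$ is well defined, and it is an automorphism of $M$. So the classes of $c_i$ are the orbits of the automorphism group, and we return any flag with least $c_i$.

\textit{Case 2: every step refines the partition strictly.} Then $c_{24}$ has at least $25$ classes. Let $S$ be a smallest class, with ties broken by rank, so that $|S|\le N/25$. If $|S|\le2$, return an element of $S$ with least code. Assume $|S|\geq3$.

Join each flag $x\notin S$ to the first of $\alpha x,\beta x,\gamma x$ that is closer to $S$ in $\Gamma$. This gives a spanning forest with one element of $S$ in each tree. From the $1$-skeleton of the barycentric subdivision, delete the edges dual to this forest. What remains is a connected graph with $|S|$ faces. Repeatedly delete its vertices of degree one, obtaining a graph $H$. Suppress the vertices of degree two in $H$, obtaining a map $Z$ of minimum degree at least three. By Euler's formula, $Z$ has at most $3|S|-6$ edges, and so fewer than $N/2$ flags.

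Cutting the sphere along $H$ gives one triangulated disc $B_s$ for each $s\in S$. Regard $B_s$ as a labelled system, in which an involution fixes a triangle if the corresponding side was cut. A flag $z$ of $Z$ specifies an end and a side of an edge of $Z$. It thus specifies a triangle $p(z)$ in some $B_s$, together with one side and one corner of that triangle. Label $z$ by the rank of $\code(B_s,s)$ among these codes, the number of $p(z)$ in that code, and the specified side and corner. Then replace these labels by their ranks. The whole construction takes time $O(N)$ and commutes with isomorphisms.

Let $h$ be an automorphism of the labelled map $Z$. It takes the face of $B_s$ to the face of some $B_{s'}$ with the same code. The rooted isomorphism $B_s\to B_{s'}$ takes $p(z)$ to $p(hz)$, with its side and corner, for each flag $z$ of that face. So it maps the boundary arcs of $B_s$ to those of $B_{s'}$ as $h$ prescribes. The isomorphisms of the discs therefore agree along $H$, and glue to an automorphism $\hat h$ of $M$ with $\hat hp=ph$.

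By Remark \ref{transfer} we may recurse on $Z$. The number of flags at least halves in each round, so the total time is $O(N)$.
\end{proof}

\begin{proposition}\label{base}
The systems $X(P)$ of prime diagrams, with arbitrary additional labels, have a base flag rule computable in linear time.
\end{proposition}

\begin{proof}
Find the center of the tree of pieces. If it is an edge, return a flag of least code among the eight virtual flags of that edge.

Otherwise let $Y$ be the central piece, with involutions $\alpha,\beta,\gamma^*$. For a virtual flag $x$ of $Y$, let $B_x$ be the system formed by the pieces beyond its virtual edge, with $\tau$ redefined to fix the four flags $\tau Vx$. Add the rank of $\code(B_x,\tau x)$ to the label of $x$, and add $0$ to the labels of non-virtual flags. Each branch is coded four times, so this takes linear time.

An automorphism $h$ of the labelled piece $Y$ extends to $X(P)$. For one flag $x$ of each virtual edge, use the isomorphism $B_x\to B_{hx}$ that takes $\tau x$ to $\tau hx$. By $V$-equivariance it is also compatible with $h$ on the other three flags. By Remark \ref{transfer} it remains to choose a base flag in $Y$.

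If $Y$ is rigid, replace its labels by their ranks and apply Lemma \ref{maps}. If $Y$ is a ring with $k$ virtual edges, first replace the label of each $x$ by the tuple of labels of $x,\alpha x,\beta x,\delta x$. Let $\ell(x)$ be the string of labels of $x,\pi x,\dots,\pi^{2k-1}x$. Every flag has the form $v\pi^ix$ with $v\in V$. So if $\ell(x)=\ell(y)$, the automorphism of Lemma \ref{ring} taking $x$ to $y$ preserves labels. Return a flag with least $\ell(x)$. To find one, compute the least cyclic shifts of at most four strings, which takes linear time \cite{Booth}.
\end{proof}

\begin{thm}\label{time}
Algorithm \ref{alg} runs in time $O(n)$. Consequently \textsc{alternating link equivalence}, with or without markings, can be solved in time $O(n_1+n_2)$ for diagrams of sizes $n_1,n_2$.
\end{thm}

\begin{proof}
Step 1 consists of graph traversals, a block decomposition, and Theorem \ref{tutte}.

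Step 2 follows the usual algorithm for tree isomorphism \cite{AHU}. Let $N_d$ be the number of nodes at depths $d$ and $d+1$, plus the number of crossings in factors at depth $d$. Then $\sum_d N_d=O(n)$. One initial sort replaces the marks, for the purpose of comparison, by their ranks among the marks at the same depth. The strings at depth $d$ then have total length $O(N_d)$ and entries of size $O(N_d)$.

One bucket sort at depth $d$ orders the ranks of the children for all states at once. It also lets us replace the labels in each copy of $X(P)$ by their ranks within that copy. Proposition \ref{base} then finds a base flag in time linear in the size of $P$, and we write the code with the original labels. Thus depth $d$ takes time $O(N_d)$.

Step 3 is a sort. Step 4 creates each node of a copy of $\Phi(D)$ once, in time proportional to one plus its numbers of crossings and children. The last assertion follows from Theorem \ref{works}.
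\end{proof}

The bound is optimal. In an alternating diagram of a sum of right-handed trefoils, any one summand can be replaced by its mirror image by changing a bounded number of input entries. So a correct algorithm must read a positive fraction of this input.

\subsection{Logarithmic space.}

\begin{lemma}\label{cyclic}
Every group of automorphisms of $X(P)$ has a cyclic subgroup of index at most $24$.
\end{lemma}

\begin{proof}
The group acts freely on flags and preserves the center of the tree of pieces. If the center is an edge, the group has order at most $8$. If it is a ring, the stabilizer of a cycle of $\pi$ has index at most four. This stabilizer acts faithfully on the cycle and commutes with $\pi$, so it is cyclic.

If the center is rigid, the group acts faithfully on a map, and so on $S^2$. Its orientation-preserving subgroup has index at most two, and is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. Each of these has a cyclic subgroup of index at most $12$.
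\end{proof}

\begin{thm}\label{space}
The problem \textsc{alternating link equivalence}, with or without markings, is in $\LL$. It is $\LL$-hard under $\mathsf{AC}^0$ many-one reductions, even for unmarked prime diagrams of knots.
\end{thm}

\begin{proof}
The space accounting below is that of Lindell's tree algorithm \cite{Lin}. The additional work is at the factors.

\textit{Preprocessing.} Undirected connectivity is in $\LL$ \cite{Rei}, and logarithmic space computations compose. Together with Theorem \ref{tutte}, this lets us compute the factors, their systems, the rooted forests, and the number $s(u)$ of nodes in the subtree at each node $u$. Call $s(u)$ the size of $u$. By induction, nodes with states of the same type have the same size.

We can also enumerate and evaluate the isomorphisms between two systems $Y,Y'$. An isomorphism taking $x$ to $x'$ exists exactly when the orbit of $(x,x')$ under the diagonal action of the involutions is the graph of a label-preserving bijection. This is checked by connectivity queries.

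For each pair of states of factors $P,P'$, label $X(P)$ and $X(P')$ as in the definition of type, but with sizes of children in place of types. Find an automorphism $h$ of maximal order of the first labelled system. By Lemma \ref{cyclic}, the isomorphisms between the two labelled systems are
\[
f_jh^i,\qquad 1\le j\le m,\quad i\in\mathbb Z,
\]
for some $0\le m\le24$. Take each $f_j$ to be the first element of its coset in the enumeration. By Theorem \ref{prime} these maps act on oriented components. List the orbits $O_1,O_2,\dots$ of $h$ on the orientations of children of $P$, in order of non-increasing size of the child. Also list the children of every node in order of non-increasing size.

All these data are computable in logarithmic space, so we treat them as part of the input.

\textit{The recursion.} We describe a procedure that takes nodes $u\in\Phi(D)$ and $u'\in\Phi(D')$ of the same kind and size. It returns at most four bits, saying which states of $u$ and $u'$ have the same type. Only the current pair $(u,u')$ is stored in full. Each recursive call is on a child of $u$ and a child of $u'$, so on return the pair is recovered by taking parents.

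Suppose $u$ and $u'$ have children of equal size greater than $s(u)/2$. These children are unique, and we compare them first. Nothing is put on the stack for this call, since on return the sizes identify it. We then keep its answer. Questions about children of different sizes have a negative answer and need no call. Every other call is on a child $v$ with
\[
q=s(u)/s(v)\geq2.
\]
We show that $O(\log q)$ bits suffice to resume after such a call. Observe that each of $u,u'$ has at most $q$ children of size at least $s(v)$. The pair of states under consideration, the index $j$, and the answers already obtained take $O(1)$ bits.

\textit{Components.} Compare the marks and the numbers of children. It remains to compare two multisets of types. For each child $a$ of $u$, find a child $b$ of $u'$ whose relevant state has the same type. Check that the number of children of $u$ matching $b$ equals the number of children of $u'$ matching $a$. The multisets are equal exactly when all these searches and checks succeed. During a call we store a bounded number of positions and counts, each at most $q$.

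\textit{Factors.} Fix $j$. For each orbit $O_t$ put
\[
A_t=\{i\in\mathbb Z:\ \omega\text{ and }f_jh^i\omega\text{ have the same type for all }\omega\in O_t\}.
\]
The two states have the same type exactly when $\bigcap_tA_t\ne\emptyset$ for some $j$.

Suppose $i\in A_t$. Then $i'\in A_t$ if and only if $h^{i'-i}$ preserves types on $O_t$. So $A_t$ is either empty or a residue class modulo a divisor of $|O_t|$. We compute its residue and modulus by trying $0\leq i<2|O_t|$ and recording the first two successes.

By the Chinese remainder theorem for arbitrary moduli, finitely many residue classes have a common element if every two of them do. So for each $t$ in turn, compute $A_t$, check that it is non-empty, and keep it. For each $t'>t$ in turn, compute $A_{t'}$, check that it meets $A_t$, and discard it. Then discard $A_t$.

Consider a call on a child $v$ made during this process. Because of the order of the orbits, any class being kept belongs to children of size at least $s(v)$. There are at most $2q$ orientations of such children. So the orbit indices, residues, moduli and counters in use are all at most $4q$. There are boundedly many of them, as required.

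Along a branch of the recursion, the product of the ratios $q$ is at most the size of the root. Hence the stack, written with separators, uses $O(\log n)$ bits. Finally, compare the multisets of trees of the two forests by the counting method used for components. This takes another $O(\log n)$ bits, and decides equivalence by Proposition \ref{sum}.

\textit{Hardness.} Etessami \cite{Ete} showed that the following problem is $\LL$-complete under quantifier-free projections: given a directed path by its successor relation, and distinct vertices $s,t$, decide whether $s$ precedes $t$. We reduce from it, as is done for tree isomorphism in \cite{JKMT}.

Add a vertex $a$ before the path and a vertex $b$ after it. Close the path into a cycle, adding a vertex between $b$ and $a$ if needed to make its length odd. Let $D$ be the pretzel diagram with one column for each vertex, in this cyclic order. The columns of $a,s,t,b$ have $3,5,7,9$ crossings respectively, and all others have one. Let $D'=P(3,5,7,9,1,\dots,1)$, with the same number of columns. Both are prime diagrams. Both represent knots, since they have an odd number of odd columns. Each pointer of $D$ is determined by the successor or predecessor of one vertex, so the construction is in $\mathsf{AC}^0$.

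If $s$ precedes $t$, flyping all single crossings into one gap turns $D$ into $D'$. Otherwise the four leaves of $X(D)$ occur around the central ring with weights $3,7,5,9$. The leaves of weights $3$ and $5$ then share a gap in $X(D')$ but not in $X(D)$. By Theorem \ref{prime} the knots are not equivalent.
\end{proof}

The hardness statement refers to the encoding of Section \ref{pre}, in which crossings are listed in arbitrary order. We do not claim it for encodings that list the crossings in their order along the knot.

\end{document}
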